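\documentclass[11pt,a4paper,oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=black]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\Htwo}{\mathbb{R}\mathbf{H}^2}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\CAT}{\mathrm{CAT}}
\newcommand{\calt}{\mathcal{T}}
\newcommand{\call}{\mathcal{L}}
\newcommand{\modL}[1]{|{#1}|_{\mathcal{L}}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\tr}{tr}

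\title[A non-biautomatic hierarchically hyperbolic group]{Commensurating rotations: an elementary proof that hierarchically hyperbolic groups need not be biautomatic}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{20F65, 20F10 (primary), 20F67, 20H10 (secondary)}

\begin{document}

\begin{abstract}
Hughes and Valiunas found a hierarchically hyperbolic group which acts geometrically on the product of the hyperbolic plane and a tree, and which is not biautomatic. We give a short proof of their theorem. A doubling argument in the hyperbolic plane takes the place of geodesic currents, and the group we use is a new one whose properties can all be checked by hand.
\end{abstract}
\maketitle

\section{Introduction}

Write $\Htwo$ for the hyperbolic plane, $\calt_n$ for the $n$-regular tree, and $T_n$ for $\Aut(\calt_n)$. A subgroup $\Gamma<\PSL_2(\RR)\times T_n$ is a \emph{uniform lattice} if it is discrete and cocompact or, equivalently, if it acts properly and cocompactly on $\Htwo\times\calt_n$. We call it \emph{irreducible} if neither of its two projections is discrete and none of its finite index subgroups is a direct product of two infinite groups.

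Biautomaticity \cite{ECHLPT,GS} is an algorithmic form of non-positive curvature, and it is natural to ask which geometric forms imply it. Acting geometrically on a $\CAT(0)$ cube complex does, by a theorem of Niblo and Reeves \cite{NR}. Acting geometrically on a $\CAT(0)$ space does not, as Leary and Minasyan showed using HNN-extensions of $\ZZ^2$ \cite{LM}. For the hierarchically hyperbolic groups of Behrstock, Hagen and Sisto \cite{BHS17,BHS19}, the question was settled by the following theorem, of which we give a new proof.

\begin{thmx}[Hughes--Valiunas \cite{HV}]\label{thm:A}
The group $\PSL_2(\RR)\times T_{24}$ contains a torsion-free irreducible uniform lattice which is hierarchically hyperbolic, but is neither residually finite nor biautomatic.
\end{thmx}

In the lattice of \cite{HV}, a surface group $G$ is commensurated by an element $t$ which rotates $\Htwo$ through an irrational angle. Given a biautomatic structure, Hughes and Valiunas show that stable word lengths on $G$ are both rational and proportional to hyperbolic translation lengths, which is impossible. Proportionality is the hard part. They verify a quasi-smoothing property, extend stable word length to the space of geodesic currents by the theorem of Mart\'inez-Granado and Thurston \cite{MGT}, and then average over finite covers to produce the Liouville current.

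We aim for the same contradiction, but reach it without measures. The lengths of normal forms define a function $D(x,y)$ of two points of $\Htwo$ which is additive along geodesics up to a constant $C$. Applying $t$ changes $D$ by a bounded amount, so one expects $t^n$ to change it by an amount of order $n$. The key observation is that the change is at most $6C$ for every $n$, because any larger discrepancy could be almost doubled (Lemma~\ref{lem:doubling}). The powers of $t$ are dense among the rotations about its fixed point $o$, so up to bounded error $D(o,x)$ depends only on the distance from $o$ to $x$. Proportionality follows at once, and we obtain the following criterion.

\begin{thmx}\label{thm:B}
Let $\calt$ be a locally finite tree, and let $\Gamma<\PSL_2(\RR)\times\Aut(\calt)$ act properly and cocompactly on $\Htwo\times\calt$. Let $G<\Gamma$ fix a vertex of $\calt$ and act freely and cocompactly on $\Htwo$. Suppose that
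\begin{enumerate}[label=\textup{(\alph*)}]
\item\label{it:rotation} some $t\in\Gamma$ commensurates $G$ and acts on $\Htwo$ as a rotation of infinite order;
\item\label{it:commute} $G$ commutes with two elements $s_1,s_2\in\Gamma$ which act hyperbolically on $\calt$ and whose axes have bounded intersection; and
\item\label{it:lengths} $G$ contains two non-trivial elements whose translation lengths on $\Htwo$ have irrational ratio.
\end{enumerate}
Then $\Gamma$ is not biautomatic.
\end{thmx}

The criterion covers the lattice of \cite{HV} (see Remark~\ref{rem:HV}), but that example rests on computer calculations. We build a different one from matrices over $\ZZ[i]$. It has extra stable letters commuting with $G$, which supply \ref{it:commute} and give a direct proof that the group is not residually finite. Apart from textbook material, the only result we quote in the proofs is that geometric actions on products of $\CAT(-1)$ spaces give hierarchically hyperbolic groups.

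Several ideas come from earlier work. Besides the overall plan, we take from \cite{HV} the use of centralisers to control normal forms of elements of $G$; the mechanism behind this is due to Gersten and Short \cite{GS}. Lemma~\ref{lem:doubling} is a relative of the coarse marked length spectrum rigidity theorems of Krat \cite{Krat}, Furman \cite{Furman} and Fujiwara \cite{Fujiwara}. In particular, Fujiwara, following Krat, treats the difference of two metrics as an almost additive function and amplifies a large value of it. What matters for us is a bound which survives passage to finite index subgroups. Proposition~\ref{prop:radial} is close to a theorem of Hao \cite{Hao} on hyperbolic metrics with large commensurator, which is proved, building on \cite{Furman}, with Bowen--Margulis--Sullivan measures and the structure theory of locally compact groups. Finally, the shape of our group and the rotation $z\mapsto\frac{3+4i}{5}z$ are borrowed from \cite{LM}, and Lemma~\ref{lem:nonRF} follows the principle that a separable commensurated subgroup is virtually normal \cite{CKRW}.

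\subsection{Outline of the paper}
Section~\ref{sec:prelim} collects standard facts about biautomatic structures and about $\Htwo$. Section~\ref{sec:additive} contains the doubling argument, and makes no reference to automata. In Section~\ref{sec:lattices} we construct the function $D$ and prove Theorem~\ref{thm:B}. The lattice is built in Section~\ref{sec:example}, and Theorem~\ref{thm:A} is deduced in Section~\ref{sec:main}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Biautomatic structures}
Let $\Gamma$ be a group with a finite symmetric generating set $A$, word length $|\cdot|_A$ and word metric $d_A$. For a word $w\in A^*$ we write $|w|$ for its length, $\overline{w}$ for the element it represents, and $w(i)$ for the element represented by its prefix of length $\min\{i,|w|\}$.

\begin{defn}
A \emph{biautomatic structure} on $\Gamma$ consists of such a set $A$ and a regular language $\call\subseteq A^*$ mapping onto $\Gamma$, for which there is a constant $k$ with the following property. If $w,w'\in\call$ and $a,b\in A\cup\{1\}$ satisfy $a\overline{w}b=\overline{w'}$, then $d_A(a\,w(i),w'(i))\leq k$ for all $i\geq0$. A group admitting such a structure is \emph{biautomatic}.
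\end{defn}

By \cite[Theorem~2.5.1]{ECHLPT}, some regular sublanguage of $\call$ maps bijectively onto $\Gamma$. We therefore always assume that each $\gamma\in\Gamma$ has a unique representative $w_\gamma\in\call$, and we put $\modL{\gamma}=|w_\gamma|$. We also fix a deterministic automaton accepting $\call$, and let $q$ be its number of states. Repeated use of the definition gives
\begin{equation}\label{eq:ft}
d_A\big(\gamma_1w_\gamma(i),\,w_{\gamma_1\gamma\gamma_2}(i)\big)\leq k\,(|\gamma_1|_A+|\gamma_2|_A)
\end{equation}
for all $\gamma,\gamma_1,\gamma_2\in\Gamma$ and $i\geq0$. The next lemma is well known (cf.\ \cite[Lemma~2.3.9 and Theorem~3.3.4]{ECHLPT}).

\begin{lemma}\label{lem:lengths}
There is a constant $\nu$ such that:
\begin{enumerate}[label=\textup{(\roman*)}]
\item\label{it:lip} $\big|\modL{\gamma_1\gamma\gamma_2}-\modL{\gamma}\big|\leq\nu(|\gamma_1|_A+|\gamma_2|_A)$ for all $\gamma,\gamma_1,\gamma_2\in\Gamma$;
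\item\label{it:sub} $\big||u|-\modL{\overline{u}}\big|\leq\nu$ for every subword $u$ of a word in $\call$.
\end{enumerate}
In particular, the paths labelled by words in $\call$ are uniform quasi-geodesics in $\Gamma$.
\end{lemma}

\begin{proof}
Let $a,b\in A\cup\{1\}$ and $w'=w_{a\gamma b}$. For $\modL{\gamma}\leq i\leq|w'|$, the element $w'(i)$ lies in the ball of radius $k$ about $a\gamma$. No two such $i$ give both the same element and the same state, since deleting the subword between them would give a second representative of $a\gamma b$ in $\call$. Hence $\modL{a\gamma b}-\modL{\gamma}$ is at most $q$ times the size of this ball. Symmetry and induction give \ref{it:lip}.

If $u$ is a subword of a word in $\call$, then $u_1uu_2\in\call$ for some words $u_1,u_2$ of length less than $q$. Thus $\modL{\overline{u_1uu_2}}=|u_1|+|u|+|u_2|$, and \ref{it:sub} follows from \ref{it:lip} after enlarging $\nu$. Together, \ref{it:lip} and \ref{it:sub} give $|u|\leq\nu|\overline{u}|_A+\modL{1}+\nu$, which is the last assertion.
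\end{proof}

\subsection{The hyperbolic plane}
We write $d$ for the metric on $\Htwo$ and $[x,y]$ for the geodesic from $x$ to $y$. A hyperbolic element $g\in\PSL_2(\RR)$ has translation length $\ell(g)>0$ given by $2\cosh(\ell(g)/2)=|\tr g|$, and for each $x$ the difference $d(x,g^nx)-n\ell(g)$ is bounded over $n\geq0$. We use the following classical facts.
\begin{enumerate}[label=(H\arabic*)]
\item\label{H:convex} If $d(x,x')\leq R$ and $d(y,y')\leq R$, then $[x,y]$ lies in the $R$-neighbourhood of $[x',y']$.
\item\label{H:morse} The Hausdorff distance between a quasi-geodesic and the geodesic with the same endpoints is bounded in terms of the quasi-geodesic constants \cite[Theorem~III.H.1.7]{BH}.
\item\label{H:right} If a triangle has a right angle at $x$, its other vertices being possibly ideal, then the distance from $x$ to the opposite side is at most $\log(1+\sqrt2)<1$.
\item\label{H:axes} Given two disjoint non-empty open subsets of $\partial\Htwo$, any cocompact Fuchsian group contains a hyperbolic element with one fixed point in each \cite[Theorem~5.3.8]{Beardon}.
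\end{enumerate}

\section{Almost additive functions}\label{sec:additive}

\begin{defn}
A function $D\colon\Htwo\times\Htwo\to\RR$ is \emph{$C$-additive} if it is symmetric and
\[
|D(x,y)-D(x,z)-D(z,y)|\leq C\qquad\text{whenever}\quad d(z,[x,y])\leq1.
\]
It is \emph{invariant} under an isometry $g$ if $D(gx,gy)=D(x,y)$ for all $x$ and $y$.
\end{defn}

Let $D$ be $C$-additive and suppose that $d(y,z)\leq1$. The definition gives $|D(y,y)|\leq C$ and $|D(y,y)-2D(y,z)|\leq C$, so that $|D(y,z)|\leq C$. Applying it once more, we find that for every $x$,
\begin{equation}\label{eq:lip}
|D(x,y)-D(x,z)|\leq2C\qquad\text{whenever}\quad d(y,z)\leq1.
\end{equation}

The point of the following lemma is that its conclusion involves neither the group nor the assumed bound.

\begin{lemma}\label{lem:doubling}
Let $E$ be a bounded $C$-additive function which is invariant under a cocompact Fuchsian group $\Lambda$. Then $|E(x,y)|\leq3C$ for all $x,y\in\Htwo$.
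\end{lemma}

\begin{proof}
Fix $x$ and $y$, and let $\xi^-,\xi^+$ be the ends of a line through $x$ perpendicular to $[x,y]$ (any line through $x$, if $x=y$). By \ref{H:right}, all three sides of the triangle with vertices $y,\xi^-,\xi^+$ pass at distance less than $1$ from $x$. This remains true when $\xi^\pm$ are replaced by arbitrary points of sufficiently small disjoint open neighbourhoods $U^\pm$ of $\xi^\pm$ in $\Htwo\cup\partial\Htwo$.

By \ref{H:axes}, some hyperbolic $h\in\Lambda$ has its attracting fixed point in $U^+$ and its repelling fixed point in $U^-$. Replacing $h$ by a large power, we may assume that $h^jx\in U^+$ for all $j\geq1$, and that $h^{-1}x,h^{-1}y\in U^-$. Then $x$ lies within distance $1$ of each of
\[
[h^{-1}x,h^jx]\quad(j\geq1),\qquad[y,hx],\qquad[h^{-1}y,y].
\]

Put $e_j=E(x,h^jx)$. The first family of geodesics gives $|e_{j+1}-e_1-e_j|\leq C$, and hence $|e_j-je_1|\leq jC$, for all $j\geq1$. As $E$ is bounded, this forces
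\[
|e_1|\leq C.
\]
The second geodesic gives
\[
|E(y,hx)-E(x,y)-e_1|\leq C.
\]
Translating the third by $h$ shows that $hx$ is within distance $1$ of $[y,hy]$. Since $E(hx,hy)=E(x,y)$, we get
\[
|E(y,hy)-E(y,hx)-E(x,y)|\leq C.
\]
Adding these three inequalities yields $|E(y,hy)-2E(x,y)|\leq3C$. As $x$ and $y$ were arbitrary, the finite number $S=\sup|E|$ satisfies $2S\leq S+3C$.
\end{proof}

\begin{prop}\label{prop:radial}
Let $G$ be a cocompact Fuchsian group, commensurated by a rotation $t$ of infinite order about a point $o$. Let $D$ be a $G$-invariant $C$-additive function such that $D(tx,ty)-D(x,y)$ is bounded. Then $|D(o,x)-D(o,y)|\leq8C$ whenever $d(o,x)=d(o,y)$.
\end{prop}

\begin{proof}
For $n\geq1$ put $E_n(x,y)=D(t^nx,t^ny)-D(x,y)$. This function is bounded, being equal to $\sum_{j=0}^{n-1}E_1(t^jx,t^jy)$. It is $2C$-additive, because $t^n$ is an isometry. It is invariant under $G\cap t^{-n}Gt^n$, which has finite index in $G$. By Lemma~\ref{lem:doubling}, we have $|E_n|\leq6C$ for every $n$.

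If $d(o,x)=d(o,y)$, then $d(t^nx,y)\leq1$ for some $n\geq1$, since $t$ is an irrational rotation. By \eqref{eq:lip},
\[
|D(o,y)-D(o,x)|\leq|D(o,y)-D(o,t^nx)|+|E_n(o,x)|\leq8C.\qedhere
\]
\end{proof}

\section{Lattices with a biautomatic structure}\label{sec:lattices}

In this section $\Gamma$, $G$, $t$, $s_1$ and $s_2$ are as in Theorem~\ref{thm:B}, and we suppose that $(A,\call)$ is a biautomatic structure on $\Gamma$. Let $o\in\Htwo$ be the point fixed by $t$, and let $v\in\calt$ be a vertex fixed by $G$. The action of $G$ on $\Htwo$ is free, proper and cocompact, so we may regard $G$ as a cocompact Fuchsian group whose non-trivial elements are all hyperbolic. By the \v{S}varc--Milnor Lemma, $\gamma\mapsto(\gamma o,\gamma v)$ is a quasi-isometry $\Gamma\to\Htwo\times\calt$. In particular, only finitely many elements of $\Gamma$ move both $o$ and $v$ by at most a given distance.

We first show that normal forms of elements of $G$ follow hyperbolic geodesics.

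\begin{lemma}\label{lem:prefix}
For each $R\geq0$ there is a finite set $F\subset\Gamma$ with the following property. If $g,h\in G$ and $d(ho,[o,go])\leq R$, then some prefix of $w_g$ represents an element of $hF$.
\end{lemma}

\begin{proof}
All bounds in this proof are independent of $g$, $h$ and $i$. For $j=1,2$ we have $s_jgs_j^{-1}=g$, so $d_A(s_jw_g(i),w_g(i))$ is bounded by \eqref{eq:ft}. Thus $s_j$ moves the vertex $w_g(i)v$ a bounded distance, and so this vertex lies at bounded distance from the axis of $s_j$. The two axes have bounded intersection and $\calt$ is a tree, so $w_g(i)v$ lies at bounded distance from $v$.

By Lemma~\ref{lem:lengths}, the path $i\mapsto(w_g(i)o,w_g(i)v)$, for $0\leq i\leq|w_g|$, is a uniform quasi-geodesic. Its second coordinate is bounded, so its first coordinate is a uniform quasi-geodesic in $\Htwo$ from $o$ to $go$. By \ref{H:morse}, some $w_g(i)o$ lies at bounded distance from $ho$. Since $hv=v$, the element $h^{-1}w_g(i)$ then moves both $o$ and $v$ a bounded distance. There are only finitely many such elements.
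\end{proof}

Rationality of stable word lengths now follows by pumping.

\begin{lemma}\label{lem:rational}
For each non-trivial $g\in G$, the sequence $\modL{g^n}/n$ converges to a positive rational number.
\end{lemma}

\begin{proof}
Let $R$ be twice the distance from $o$ to the axis of $g$, and let $F$ be given by Lemma~\ref{lem:prefix}. For $0\leq i\leq n$ we have $d(g^io,[o,g^no])\leq R$ by \ref{H:convex}, so $w_{g^n}$ has a prefix $u_i$ representing $g^if_i$ for some $f_i\in F$. By Lemma~\ref{lem:lengths}, there is a constant $\kappa$, independent of $i$ and $n$, such that $\big||u_i|-\modL{g^i}\big|\leq\kappa$.

Since $\modL{g^i}\to\infty$, we can choose an increasing sequence of $q|F|+1$ positive integers $i$ along which $\modL{g^i}$ grows by more than $2\kappa$ at each step. Take $n$ to be the last of them. The corresponding prefixes $u_i$ of $w_{g^n}$ have strictly increasing lengths. Two of them, say $u_i$ and $u_j$ with $i<j$, lead to the same state of the automaton and have $f_i=f_j=:f$.

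Write $u_j=u_iu$ and $w_{g^n}=u_iuu'$, so that $u$ is non-empty and represents $f^{-1}g^{j-i}f$. For every $p\geq0$, the word $u_iu^{p+1}u'$ lies in $\call$ and represents $g^{n+p(j-i)}$. Hence
\[
\modL{g^{n+p(j-i)}}=\modL{g^n}+p|u|.
\]
Every large integer is within $j-i$ of some $n+p(j-i)$, so Lemma~\ref{lem:lengths}\ref{it:lip} shows that the limit exists and equals $|u|/(j-i)$.
\end{proof}

\begin{lemma}\label{lem:D}
For some $C$ there is a $G$-invariant $C$-additive function $D$ such that $D(tx,ty)-D(x,y)$ is bounded and $D(o,go)=\modL{g}+\modL{g^{-1}}$ for all $g\in G$.
\end{lemma}

\begin{proof}
Choose a bounded set $B\subset\Htwo$ which contains $o$ and meets each $G$-orbit exactly once, and let $R_0$ be its diameter. Each $x\in\Htwo$ lies in $g_xB$ for a unique $g_x\in G$. We have $g_o=1$, $d(x,g_xo)\leq R_0$, and $g_{gx}=gg_x$ for $g\in G$. Define
\[
D(x,y)=\modL{g_x^{-1}g_y}+\modL{g_y^{-1}g_x}.
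\]
This function is symmetric and $G$-invariant, and it has the stated values at $(o,go)$.

Suppose that $d(z,[x,y])\leq1$, and put $g=g_x^{-1}g_y$ and $h=g_x^{-1}g_z$. By \ref{H:convex}, we have $d(ho,[o,go])\leq2R_0+1$. Lemma~\ref{lem:prefix} therefore gives a decomposition $w_g=uu'$ with $\overline{u}=hf$ and $\overline{u'}=f^{-1}h^{-1}g$, where $f$ lies in a fixed finite set. By Lemma~\ref{lem:lengths}, the length $\modL{g_x^{-1}g_y}=|u|+|u'|$ differs by a bounded amount from
\[
\modL{h}+\modL{h^{-1}g}=\modL{g_x^{-1}g_z}+\modL{g_z^{-1}g_y}.
\]
Adding the same estimate with $x$ and $y$ exchanged shows that $D$ is $C$-additive for some $C$.

Finally, the element $f_x=g_{tx}^{-1}tg_x$ moves $o$ by at most $2R_0$ and moves $v$ by $d_\calt(v,tv)$, so it takes only finitely many values as $x$ varies. Since
\[
g_{tx}^{-1}g_{ty}=f_x\,(g_x^{-1}g_y)\,f_y^{-1},
\]
Lemma~\ref{lem:lengths}\ref{it:lip} shows that $D(tx,ty)-D(x,y)$ is bounded.
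\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Suppose that $\Gamma$ is biautomatic, and let $D$ be given by Lemma~\ref{lem:D}. For non-trivial $g\in G$, Lemma~\ref{lem:rational} applied to $g$ and $g^{-1}$ shows that
\[
\tau(g):=\lim_{n\to\infty}D(o,g^no)/n
\]
is a positive rational number.

Let $a,c\in G$ be non-trivial, and put $m_n=\lfloor n\ell(a)/\ell(c)\rfloor$. Then $d(o,a^no)-d(o,c^{m_n}o)$ is bounded over $n\geq1$. In other words, $c^{m_n}o$ lies at bounded distance from the circle about $o$ through $a^no$. By Proposition~\ref{prop:radial} and repeated use of \eqref{eq:lip}, the difference $D(o,a^no)-D(o,c^{m_n}o)$ is bounded as well. Dividing by $n$ and passing to the limit gives
\[
\frac{\ell(a)}{\ell(c)}=\frac{\tau(a)}{\tau(c)}\in\QQ,
\]
contrary to \ref{it:lengths}.
\end{proof}

\section{An example over the Gaussian integers}\label{sec:example}

From now on $i=\sqrt{-1}$. As a model of $\Htwo$ we take the disc $\{z\in\CC:|z|<\sqrt3\}$. Then $\PSL_2(\RR)$ is identified with the group of M\"obius transformations given by the matrices
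\[
M(\alpha,\beta)=\begin{bmatrix}\alpha&3\beta\\ \overline{\beta}&\overline{\alpha}\end{bmatrix}\qquad(\alpha,\beta\in\CC)
\]
whose determinant $|\alpha|^2-3|\beta|^2$ is $1$. Define
\begin{align*}
G&=\{M(\alpha,\beta):\alpha,\beta\in\ZZ[i],\ |\alpha|^2-3|\beta|^2=1,\ \alpha\equiv1\bmod3\},\\
H&=\{M(\alpha,\beta)\in G:2-i\text{ divides }\beta\},\\
K&=\{M(\alpha,\beta)\in G:2+i\text{ divides }\beta\}.
\end{align*}
Note that $G$ contains the elements
\[
a=M(-2,1)\qquad\text{and}\qquad c=M(4,2+i).
\]
Let $r$ be the rotation $z\mapsto\omega z$, where $\omega=\frac{2+i}{2-i}=\frac{3+4i}{5}$. It has infinite order, since $\omega$ is not an algebraic integer, and it satisfies
\begin{equation}\label{eq:conj}
rM(\alpha,\beta)r^{-1}=M(\alpha,\omega\beta).
\end{equation}

\begin{lemma}\label{lem:G}
\leavevmode
\begin{enumerate}[label=\textup{(\roman*)}]
\item\label{it:G1} $G$ is a group acting freely, properly and cocompactly on $\Htwo$.
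\item\label{it:G2} $H$ and $K$ are subgroups of index $6$ in $G$, and $rHr^{-1}=K$.
\item\label{it:G3} If $g\in G$ and $r^ngr^{-n}\in G$ for all $n\geq1$, then $g=1$.
\end{enumerate}
\end{lemma}

\begin{proof}
\ref{it:G1} The matrices $M(\alpha,\beta)$ with $\alpha,\beta\in\QQ(i)$ form the quaternion algebra $(-1,3)_\QQ$, whose reduced norm is the determinant. It splits over $\RR$, and it is a division algebra because $3$ is not a sum of two rational squares. In any order of such an algebra, the elements of norm one act properly and cocompactly on $\Htwo$ \cite[\S\S5.2 and~5.4]{Katok}. Apply this to the order given by $\alpha,\beta\in\ZZ[i]$. The map $M(\alpha,\beta)\mapsto\alpha\bmod3$ is multiplicative on this order, so $G$ is a finite index subgroup of its norm one group. We have $-I\notin G$, so $G$ embeds in $\PSL_2(\RR)$. The trace $2\operatorname{Re}\alpha$ of an element of $G$ is a non-zero even integer, so $G$ contains no elliptic elements and acts freely.

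\ref{it:G2} Reducing the matrix entries modulo $2-i$ gives an action of $G$ on the six points of $\mathbb{P}^1(\FF_5)$, in which $H$ and $K$ are the stabilisers of $0$ and $\infty$ respectively. This action is transitive, as $c$ acts by $z\mapsto z-2$ and $a$ sends $\infty$ to $-2$. The equality $rHr^{-1}=K$ follows from \eqref{eq:conj}.

\ref{it:G3} Write $g=M(\alpha,\beta)$. By \eqref{eq:conj}, every power of $2-i$ divides $\beta$, so $\beta=0$. Then $|\alpha|=1$ and $\alpha\equiv1\bmod3$, so $\alpha=1$.
\end{proof}

Our group is the multiple HNN-extension
\[
\Gamma=\left\langle\,G,\,t,\,s_1,\dots,s_6\ \middle|\ \begin{array}{ll}tht^{-1}=rhr^{-1}&\text{for }h\in H,\\ s_jgs_j^{-1}=g&\text{for }g\in G,\ 1\leq j\leq6\end{array}\right\rangle.
\]
Its Bass--Serre tree \cite{Serre} has vertex set $\Gamma/G$ and is regular of valence
\[
[G:H]+[G:K]+2\cdot6=24.
\]
We identify it with $\calt_{24}$, and let $v$ be the vertex with stabiliser $G$. The group $\Gamma$ also acts on $\Htwo$, through the homomorphism $\rho\colon\Gamma\to\PSL_2(\RR)$ which is the inclusion on $G$, sends $t$ to $r$, and sends each $s_j$ to $1$.

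\begin{lemma}\label{lem:lattice}
These two actions embed $\Gamma$ in $\PSL_2(\RR)\times T_{24}$ as a torsion-free irreducible uniform lattice.
\end{lemma}

\begin{proof}
The kernel of the action on $\calt_{24}$ is normal in $\Gamma$ and contained in $G$, so it is trivial by Lemma~\ref{lem:G}\ref{it:G3}. The group $\Gamma$ is transitive on the vertices of the locally finite tree $\calt_{24}$, and the stabiliser $G$ acts properly and cocompactly on $\Htwo$. Hence $\Gamma$ acts properly and cocompactly on $\Htwo\times\calt_{24}$, and is a uniform lattice. Any finite subgroup fixes a vertex, so $\Gamma$ is torsion-free because $G$ is.

The projection to $\PSL_2(\RR)$ contains $r$, and the projection to $T_{24}$ embeds the infinite group $G$ in the compact stabiliser of $v$. Thus neither is discrete.

Suppose that a finite index subgroup $\Gamma_0$ splits as $\Gamma_1\times\Gamma_2$ with both factors infinite. Non-trivial elements of $\PSL_2(\RR)$ have abelian centralisers, whereas $\rho(\Gamma_0)$ is not abelian. So we may assume that $\rho(\Gamma_2)=1$ and that $\Gamma_1$ is non-abelian. As $\rho$ is injective on vertex stabilisers, a non-trivial element of $\Gamma_2$ acts hyperbolically on $\calt_{24}$. The group $\Gamma_1$ acts on its axis by translations, so $[\Gamma_1,\Gamma_1]$ fixes a non-empty subtree. This subtree is invariant under the cocompact group $\Gamma_0$, so it is all of $\calt_{24}$. This contradicts faithfulness.
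\end{proof}

\begin{lemma}\label{lem:nonRF}
The group $\Gamma$ is not residually finite.
\end{lemma}

\begin{proof}
Let $g_1H,\dots,g_5H$ be the cosets of $H$ in $G$ other than $H$. By Britton's Lemma, the five commutators $[tg_jt^{-1},s_1]$ are non-trivial. Suppose that some finite index normal subgroup $N\trianglelefteq\Gamma$ contains none of them.

If $g_jh\in N$ for some $h\in H$, then modulo $N$ the element $tg_jt^{-1}$ equals $th^{-1}t^{-1}\in G$, which commutes with $s_1$. This contradicts the choice of $N$, so $N\cap G\leq H$. It follows that $t(N\cap G)t^{-1}\leq N\cap G$. By Lemma~\ref{lem:G}\ref{it:G3} we get $N\cap G=1$, which is impossible as $G$ is infinite.
\end{proof}

\begin{lemma}\label{lem:irrational}
The ratio $\ell(a)/\ell(c)$ is irrational.
\end{lemma}

\begin{proof}
The traces of $a$ and $c$ are $-4$ and $8$, so $\ell(a)=2\log(2+\sqrt3)$ and $\ell(c)=2\log(4+\sqrt{15})$. If the ratio were rational, then $(2+\sqrt3)^m=(4+\sqrt{15})^n$ for some $m,n\geq1$, and this number would lie in $\QQ(\sqrt3)\cap\QQ(\sqrt{15})=\QQ$. But the coefficient of $\sqrt3$ in $(2+\sqrt3)^m$ is positive.
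\end{proof}

\section{Proof of Theorem A}\label{sec:main}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Take the group $\Gamma$ of Section~\ref{sec:example}. By Lemmas~\ref{lem:lattice} and~\ref{lem:nonRF}, it is a torsion-free irreducible uniform lattice in $\PSL_2(\RR)\times T_{24}$ which is not residually finite.

A group acting properly and cocompactly by isometries on a finite product of proper minimal $\CAT(-1)$ spaces, without permuting the factors, is hierarchically hyperbolic \cite[Corollary~3.3]{Hughes}. This applies to the action of $\Gamma$ on $\Htwo\times\calt_{24}$. The structure is the product structure of \cite[Proposition~8.27]{BHS19}, whose only unbounded domains are the two factors.

It remains to check the hypotheses of Theorem~\ref{thm:B}. The subgroup $G$ fixes $v$ and acts freely and cocompactly on $\Htwo$. The element $t$ acts on $\Htwo$ as $r$ and conjugates $H$ to $K$, which gives \ref{it:rotation}. Each $s_j$ commutes with $G$ and translates the line with vertices $s_j^nv$, $n\in\ZZ$. The lines for $s_1$ and $s_2$ meet only in $v$, as one sees from the homomorphism $\Gamma\to\ZZ^2$ which kills $G$ and records the exponent sums of $s_1$ and $s_2$. This gives \ref{it:commute}, and \ref{it:lengths} is Lemma~\ref{lem:irrational}. Hence $\Gamma$ is not biautomatic.
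\end{proof}

\begin{remark}\label{rem:HV}
Theorem~\ref{thm:B} also applies to the original lattice of Hughes and Valiunas. They show in \cite[\S6]{HV} that the kernel of its projection to $\PSL_2(\RR)$ is a non-abelian free group acting freely on the tree, and that any two elements of this kernel commute with a finite index subgroup of the vertex group. Choose two non-commuting elements as $s_1,s_2$, and take that subgroup as $G$. Their stable letter gives \ref{it:rotation}, and powers of the two elements whose lengths are compared in \cite[\S7]{HV} give \ref{it:lengths}.
\end{remark}

\end{document}
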